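# Permanent Supercritical Condensates from Dissipative Distillation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that uniform atom loss can carry a Bose-Einstein condensate arbitrarily far above its critical temperature without reducing its condensed fraction. The gas has ordinary repulsive contact interactions and is held in a harmonic trap. At weak coupling its period-averaged interaction energy is an additional conserved quantity, which a thermal cloud cannot absorb. The condensate then survives for a time exponentially long in the inverse scattering length, and forever below a nonzero threshold coupling. We also show that every point above the equilibrium curve of the phase diagram corresponds to a state in which both the condensate and a hot Bose-Einstein cloud are stable for all times. No kinetic or mean-field approximation is used.

---

Loss of particles usually shortens the life of a Bose-Einstein condensate (BEC), but it can also produce states that equilibrium forbids. Gaunt *et al.* kept a BEC up to $T\simeq1.47\,T_c$ by tuning the scattering length $a$ towards zero [1]. Mellado Muñoz *et al.* combined uniform loss with evaporation, a process they called distillation [2]. They reached a condensed fraction $F\simeq0.5$ at $T\simeq T_c$, with an excess over equilibrium that relaxed in 3.9 s. Both experiments were described with rate equations based on quantum kinetic theory [3], in which a supercritical condensate melts at a rate set by the elastic collision rate $\gamma_{\rm el}\propto a^2$. Ref. [2] left a microscopic theory as an open problem. Stationary non-equilibrium condensates are known in models of ideal gases, where baths or a pump must sustain them [4,5].

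In this Letter we show that neither the temperature nor the lifetime of a distilled condensate is bounded. Working with the many-body equations, we obtain any $F<1$ at any $T/T_c$. The lifetime is exponentially long in units of $1/\gamma_{\rm el}$, or infinite, and no drive is needed to maintain the state. These results are theoretical, and they require much weaker coupling than that of Ref. [2]. Proofs are given in the Supplementary Material.

For $N\gg1$ weakly interacting atoms in a harmonic trap, equilibrium requires

$$F=\max(1-\tau^3,0),\qquad \tau=T/T_c,\qquad k_BT_c=\hbar\omega\,[N/\zeta(3)]^{1/3},\tag{1}$$

where $\omega$ is the geometric mean of the trap frequencies $\omega_1,\omega_2,\omega_3$. A state is supercritical if it lies above this curve.

We keep the trap levels $\varepsilon_k=\hbar\sum_jk_j\omega_j$ up to a cutoff $U$, which regularizes the contact interaction. For large atom number we let $U/k_BT_c\to\infty$, at most as a power of that number, and we keep the frequency ratios bounded. The gas obeys

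$$\dot\rho=-\frac i\hbar[H_0+V,\rho]+\gamma(t)\sum_k\Big(a_k\rho a_k^\dagger-\tfrac12\{N_k,\rho\}\Big).\tag{2}$$

Here $N_k=a_k^\dagger a_k$, $H_0=\sum_k\varepsilon_kN_k$ and $V=\frac g2\int\Psi^{\dagger2}\Psi^2$, with $g=4\pi\hbar^2a/m>0$. The loss rate $\gamma(t)\ge0$ is arbitrary, and $\eta(t)=\exp(-\int_0^t\gamma)$ is the fraction of atoms that survive.

The central quantity is the average of $V$ over the free motion in the trap,

$$\bar V=\frac{g_0}2Q,\qquad Q=\sum_{i\ne j}W_{ij},\qquad g_0=\sqrt{\frac2\pi}\,\frac a{a_{\rm ho}}\,\hbar\omega ,\tag{3}$$

where $a_{\rm ho}=(\hbar/m\omega)^{1/2}$. The pair operator $W$ equals 1 on two ground-mode atoms. It satisfies $0\le W\le w$, with

$$w=\max_{E\le U}\sum_{k:\ \varepsilon_k=E}c_{k_1}c_{k_2}c_{k_3},\qquad c_l=4^{-l}\binom{2l}l .\tag{4}$$

One has $w=1$ in three cases:

- the frequencies are rationally independent;
- the trap is axially symmetric with an irrational aspect ratio;
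- the frequencies are $\omega_0(l_1,l_1,l_2)$, with $l_1,l_2$ coprime and $U<l_1l_2\hbar\omega_0$.

Suppose there are at most $n$ atoms, and let $\Omega$ be the smallest spacing between distinct Bohr frequencies of $H_0$. In the third case $\Omega\ge\omega_0$. For almost every trap, $\Omega/\omega$ exceeds an inverse power of $n$, by the usual Diophantine estimate. We measure the coupling by

$$\xi=\frac{wL\,ng_0}{\hbar\Omega}\propto a,\qquad L=2+2\ln\frac{nU}{\hbar\Omega}.\tag{5}$$

There are absolute constants $c,C>0$ such that, for $\xi\le c$, every solution of Eq. (2) obeys

$$\big|\langle Q\rangle_t-\eta(t)^2\langle Q\rangle_0\big|\le Cw\,\xi n^2\qquad(t\le t_*),\tag{6}$$

$$t_*=\begin{cases}\Omega^{-1}e^{c/\xi-L}&\text{if } n\xi>c,\\ \infty&\text{if } n\xi\le c.\end{cases}\tag{7}$$

Thus $\langle Q\rangle/N^2$ is an approximate invariant of the distillation, however slowly the atoms are removed. A condensate contributes $F^2$ to it, while a thermal cloud contributes only $O(N^{-1/2})$.

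For a general initial state the condensate may move differently from one run to the next, so we first use a single-shot definition of its fraction. We split off a vanishing fraction $s=n^{-1/8}$ of the atoms and measure their field by heterodyne detection. For each outcome, we take the largest eigenvalue of the one-body density matrix of the remaining atoms. Its root mean square, divided by their mean number, is denoted by $\mathcal F$. For an ideal equilibrium gas above $T_c$, $\mathcal F\to0$.

**Theorem 1.** *Let $n\to\infty$ and $\xi\to0$, with $w$ bounded. Start from any state of $n$ atoms with $\langle N_0\rangle\ge Fn$ and energy per atom $\langle H_0\rangle/n=O(k_BT_c)$. Fix $\eta_0>0$. For every loss protocol, uniformly over all $t\le t_*$ with $\eta(t)\ge\eta_0$,*

$$\mathcal F(t)\ge F/\sqrt w-o(1),\tag{8}$$

*and the energy per atom changes by $o(k_BT_c)$.*

In a trap with $w=1$, no condensed fraction is lost. The reduced temperature, however, grows without limit. An equilibrium sample with fraction $F<1$ has energy per atom $3[\zeta(4)/\zeta(3)](1-F)^{4/3}k_BT_c$. Loss preserves this energy and lowers $T_c$ by the factor $\eta^{1/3}$. As in Ref. [1], we assign to the sample the temperature of the equilibrium gas with the same energy and atom number. That gas has at most $3k_BT$ per atom, so for large $n$

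$$\tau\ge0.9\,(1-F)^{4/3}\,\eta^{-1/3}.\tag{9}$$

For example, keeping 0.5% of a half-condensed gas gives $\mathcal F\ge0.5-o(1)$ at $\tau>2$. The loss can then be switched off, and Eq. (8) still holds until $t_*$.

Our second result controls the population of the ground mode itself and the distribution of the cloud. Choose $\tau>0$ and $0<F<1$ with $F>1-\tau^3$, and put $\beta=1/k_BT$. Let $\rho_{F,\tau}$ be the product of a Poisson-distributed condensate of mean $FN$ and a grand-canonical ideal cloud with

$$f_k=\frac1{z^{-1}e^{\beta\varepsilon_k}-1},\qquad\sum_{k\ne0}f_k=(1-F)N.\tag{10}$$

For large $N$ the fugacity solves $\tau^3\,{\rm Li}_3(z)=\zeta(3)(1-F)$, so $0<z<1$. The usual equilibrium state at temperature $T$ has the same form with $z=1$. It is turned into $\rho_{F,\tau}$ by a sudden energy-selective loss pulse that spares the ground mode and keeps an atom in mode $k\neq0$ with probability $f_k(z)/f_k(1)$. We discard the exponentially improbable atom numbers outside $[N/2,2N]$ and set $n=2N$.

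**Theorem 2.** *Let the trap frequencies be rationally independent, and let $\xi\le N^{-1/2}$. Evolve $\rho_{F,\tau}$ with $H_0+V$. For large $N$ and all $t\le t_*$,*

$$\Big|\frac{\langle N_0\rangle_t}N-F\Big|\le C\,\frac{\ln N}{N^{1/6}},\qquad\frac1N\sum_{k\ne0}\big|\langle N_k\rangle_t-f_k\big|\le C\,\frac{\sqrt{\ln N}}{N^{1/12}},\tag{11}$$

*with $C$ independent of $N$, $a$ and $t$. If $2N\xi\le c$, these bounds hold for all times.*

The whole region above the curve (1) is therefore filled with permanent states. This does not come from switching collisions off. The operator $\bar V$ contains every energy-conserving collision, including those that remove atoms from the ground mode, and $a$ only sets their unit of time. The proof applies to any unitary evolution that conserves the atom number, $H_0$ and $Q$, however strongly it mixes the states.

The mechanism has two parts. To melt, the condensate must dispose of its interaction energy. The discrete trap spectrum cannot accept that energy, and the dilute cloud cannot store it. The condensate could instead spread over several modes at fixed $Q$. Since the ground mode already maximizes $W$, it would then have to draw extra atoms from the cloud, at an entropy cost of $k_B\ln(1/z)$ each.

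Ref. [2] attributed the slow melting to an interaction gap. Our results identify a regime in which interaction energy does protect the condensate. The effect is related to repulsively bound pairs [6] and to localization in the discrete nonlinear Schrödinger equation [7]. Nonergodic behaviour in harmonic traps was found for bosons at low energy [8] and for classical fields [9]. The extremal role of Gaussians for the averaged classical Hamiltonian is also known [10]. Our proof of Eq. (6) adapts the normal form of Ref. [11] to contact interactions and loss. The single-shot viewpoint follows Ref. [12], and conditioning on a few measured particles is an idea from quantum de Finetti theorems [13]. What we add is the stability of a macroscopic condensate against an extensive hot cloud in the quantum dynamics, together with its production by loss.

The theorems assume an exactly harmonic trap and no inelastic collisions. Their constants are not optimized, and the errors decrease slowly with $N$. They also require $ng_0\ll\hbar\Omega$, which is very restrictive for incommensurate traps. The samples of Ref. [2] have $Na/a_{\rm ho}\sim10^2$, so we do not claim to explain those data.

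In conclusion, uniform loss can take a weakly interacting condensate of any purity $F<1$ to any multiple of its critical temperature. Below a threshold coupling, elastic collisions never restore equilibrium. Whether part of this protection survives in the Thomas-Fermi regime remains open.

---

# Supplementary Material

Constants $c,C$ may change from line to line, and $\mathbb E$ denotes an average over measurement outcomes.

## I. The averaged interaction

A contact potential acts only on the relative motion of a pair, through the value of the wave function at the origin. For a one-dimensional oscillator, odd states vanish there and $|\phi_{2l}(0)/\phi_0(0)|^2=c_l$.

Time averaging keeps the blocks of fixed relative energy. Without the cutoff, the block of relative energy $2E$ has rank one and eigenvalue $g_0\sum_{\varepsilon_k=E}c_{k_1}c_{k_2}c_{k_3}$. The cutoff commutes with the free motion and limits the pair energy to $2U$. Hence

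$$|00\rangle\langle00|\le W\le w,\qquad Q\ge N_0(N_0-1).\tag{S1}$$

For rationally independent frequencies, each sum in Eq. (4) has one term. In the two axially symmetric cases, $E$ fixes both $k_1+k_2$ and $k_3$. Since $\sum_lc_lx^l=(1-x)^{-1/2}$, we have $\sum_{k_1+k_2=l}c_{k_1}c_{k_2}=1$. In all three cases $c_l\le c_0=1$ gives $w=1$.

## II. Conservation law in the presence of loss

In this section $\hbar=\Omega=1$ and $J=wng_0$, so that $\xi=LJ$. We label the $n$ atoms and give each an extra "lost" level with no energy and no interaction. Uniform loss sends each atom to this level independently. In the Heisenberg picture its generator is $\gamma\mathcal L=\gamma\sum_i\mathcal L_i$, where $\mathcal L_i$ has norm at most 2 and annihilates operators that do not involve atom $i$. Moreover $\mathcal LH_0=-H_0$, $\mathcal LV=-2V$ and $\mathcal L\bar V=-2\bar V$.

### Norms

Write $X=\sum_{Z,\nu}X_{Z,\nu}$, where $X_{Z,\nu}$ acts on the set of atoms $Z$ and $[H_0,X_{Z,\nu}]=\nu X_{Z,\nu}$. Define

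$$\|X\|_\kappa=\max_i\sum_{Z\ni i}e^{\kappa|Z|}\sup_\nu\|X_{Z,\nu}\|,$$

and define $|X|_\kappa$ in the same way with $\sum_\nu$ in place of $\sup_\nu$. The frequencies $\nu$ are at least 1 apart and obey $|\nu|\le nU$. There are thus at most $e^L$ of them, and $\sum_{\nu\ne0}1/|\nu|\le L$.

Let $v\ge0$ be the pair interaction and $\Pi_E$ the projector on pair energy $E$. By (S1), $\|v^{1/2}\Pi_E\|^2\le wg_0$, so every block $\Pi_{E'}v\Pi_E$ has norm at most $wg_0$. Each Fourier component of $v$ is an orthogonal sum of such blocks. Therefore $\|V\|_4\le e^8J$.

Only overlapping sets contribute to a commutator, and Fourier components combine by convolution. Using $|Z|e^{-\delta|Z|}\le1/(e\delta)$, we find

$$\|[S,X]\|_{\kappa-\delta}\le\frac{4}{e\delta}\,|S|_\kappa\|X\|_\kappa .$$

Applying this $j$ times with steps $\delta/j$, and using $(j/e)^j\le j!$, gives

$$\|[S_1,\dots[S_j,X]\dots]\|_{\kappa-\delta}\le j!\,(4/\delta)^j\,|S_1|_\kappa\cdots|S_j|_\kappa\,\|X\|_\kappa.\tag{S2}$$

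The same bound holds with $|\cdot|$ throughout. Since $|Z|\le n$, it also holds with $1/\delta$ replaced by $n$ and no decrease of $\kappa$.

### Removal of the off-resonant terms

Write $H=H_0+V_r+V_o$, where $V_r$ collects the terms with $\nu=0$. Initially $V_r=\bar V$. The operator $S=\sum_{\nu\ne0}V_{o,\nu}/\nu$ is anti-Hermitian, with $[S,H_0]=-V_o$ and $|S|_\kappa\le L\|V_o\|_\kappa$. Then

$$e^SHe^{-S}=H_0+V_r+R,\qquad R=\sum_{j\ge1}\frac{{\rm ad}_S^{\,j}}{j!}\Big(V_r+\frac j{j+1}V_o\Big).$$

Suppose $\|V_r\|_\kappa+\|V_o\|_\kappa\le3e^8J$ and $4L\|V_o\|_\kappa/\delta\le1/2$. Then (S2) gives

$$\|R\|_{\kappa-\delta}\le C_0\,(\xi/\delta)\,\|V_o\|_\kappa,\qquad C_0=24e^8.$$

We add the resonant part of $R$ to $V_r$, take the rest as the new $V_o$, and repeat.

The first step uses $\kappa=4$ and $\delta=1$, and leaves a remainder $O(\xi J)$. We then make $\lfloor1/\delta\rfloor$ steps with $\delta=2C_0\xi$, each of which halves the bound on $V_o$. The corrections form a geometric series, so both hypotheses persist for small $\xi$. The product $Y$ of these unitaries satisfies $YHY^\dagger=H_0+V_r+V_o$, with

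$$|V_r-\bar V|_2\le C\xi J,\qquad\|V_o\|_2\le C\xi Je^{-c/\xi},\qquad\sum_{\rm steps}|S|_2\le C\xi.$$

If $n\xi\le c$, we use the version of (S2) with $1/\delta\to n$ after the first step. The halving then continues indefinitely, and in the limit $V_o=0$.

### Proof of Eq. (6)

Put $\tilde V=Y^\dagger V_rY$. Expanding all the exponentials and applying (S2) with $\delta=1$ bounds the terms of order $j$ by $(4\sum|S|_2)^j|V_r|_2$. Hence $|\tilde V-\bar V|_1\le C\xi J$. In operator norm, $\|X\|\le n|X|_0$ and $\|\mathcal LX\|\le2n|X|_0$. It follows that

$$\|\tilde V-\bar V\|+\|\mathcal L(\tilde V-\bar V)\|\le Cn\xi J,$$

$$\|[H,\tilde V]\|=\|[V_o,V_r]\|\le Cn\xi J^2e^{L-c/\xi}.$$

The commutator vanishes when $n\xi\le c$. The equation of motion is

$$\frac d{dt}\frac{\langle\tilde V\rangle}{\eta^2}=\frac{\langle i[H,\tilde V]\rangle+\gamma\,\langle(\mathcal L+2)(\tilde V-\bar V)\rangle}{\eta^2}.$$

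We integrate it using $\eta(t)^2\int_0^t\gamma\eta^{-2}\le1/2$ and $J\le1$. For $t\le t_*$ this gives $|\langle\bar V\rangle_t-\eta^2\langle\bar V\rangle_0|\le Cn\xi J$, which is Eq. (6). Without loss, the same bounds give

$$\|e^{iHt}Qe^{-iHt}-Q\|\le Cw\,\xi n^2.\tag{S3}$$

### Energy

For a pair state $\varphi$, the Cauchy-Schwarz inequality gives

$$\|v^{1/2}\varphi\|^2\le wg_0\Big(\sum_E\|\Pi_E\varphi\|\Big)^2\le wg_0L\sum_E(E+1)\|\Pi_E\varphi\|^2.$$

Summing over pairs, $0\le V\le\xi(H_0+n)$. Since $d\langle H\rangle/dt=-\gamma\langle H+V\rangle$, we obtain at all times

$$|\langle H_0\rangle_t-\eta\langle H_0\rangle_0|\le C\xi\,(\langle H_0\rangle_0+n).$$

This proves the statement about the energy in Theorem 1.

## III. The single-shot condensed fraction

Equations (6) and (S1) give $\langle Q\rangle_t\ge\eta^2F^2n^2-o(n^2)$.

Let $\Psi'$ be the field restricted to modes below $U'=n^{3/8}\hbar\omega$, and let $Q'$ be the corresponding restriction of $Q$. On average, at most $2n\langle H_0\rangle/U'=O(n^{47/24})$ ordered pairs contain an atom above $U'$. The triangle inequality therefore gives $\langle Q'\rangle^{1/2}\ge\langle Q\rangle^{1/2}-o(n)$.

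For a classical field $\chi$, put $q(\chi)=\langle\chi\otimes\chi|W|\chi\otimes\chi\rangle\le w\|\chi\|^4$. This is the average of $(g/g_0)\int|\chi(x,t)|^4dx$ over the free motion. Hence $(\mathbb E\,q)^{1/4}$ is a seminorm on random fields, and conditional expectation does not increase it.

Split off the fraction $s$ and heterodyne its modes below $U'$, with outcome $y$. For the purpose of the proof, also heterodyne these modes of the retained gas, with outcome $\chi$. This gives three facts.

1. The conditional mean $\psi_y=\mathbb E[\chi|y]$ is the mean field $\langle\Psi'\rangle_y$ of the retained gas. The largest eigenvalue $\lambda_y$ of its one-body density matrix is thus at least $\|\psi_y\|^2$.

2. Heterodyne moments are antinormally ordered, and $\Psi'^2\Psi'^{\dagger2}\ge\Psi'^{\dagger2}\Psi'^2$. Hence $\mathbb E\,q(\chi)\ge(1-s)^2\langle Q'\rangle$.

3. The combination $G=\sqrt s\,\chi-\sqrt{1-s}\,y$ is the heterodyne signal of the vacuum port of the splitter. It has an independent standard complex Gaussian amplitude in each mode, and $\chi-\psi_y=(G-\mathbb E[G|y])/\sqrt s$.

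Let $\varrho(x)=\sum_{\varepsilon_k\le U'}|\phi_k(x)|^2$. Mehler's formula gives

$$\varrho\le e\sum_ke^{-\varepsilon_k/U'}|\phi_k|^2\le Ca_{\rm ho}^{-3}(U'/\hbar\omega)^{3/2},$$

and counting modes gives $\int\varrho\le C(U'/\hbar\omega)^3$. By fact 3,

$$\mathbb E\,q(\chi-\psi_y)\le\frac{16}{s^2}\,\mathbb E\,q(G)=\frac{32g}{s^2g_0}\int\varrho^2\le Cn^{31/16}=o(n^2).$$

Facts 1 and 2 and the triangle inequality now yield

$$w\,\mathbb E\lambda_y^2\ge\mathbb E\,q(\psi_y)\ge\eta^2F^2n^2-o(n^2).$$

Since $\mathcal F=(\mathbb E\lambda_y^2)^{1/2}/[(1-s)\eta n]$, Theorem 1 follows. ∎

The measurement does not create a condensate in an ideal thermal gas with fixed $z<1$. There the conditional state is a displaced thermal state with occupations at most $f_k\le z/(1-z)$. Its displacement is Gaussian, with variance at most $sf_k^2$ per mode. Hence $\mathcal F=O(s)$.

## IV. Stability of the condensate and of the cloud

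We now prove Theorem 2. Put $M=FN$, $\alpha=-\ln z$, and let $h$ be the one-body operator with eigenvalues $\beta\varepsilon_k$. Then $\alpha$ tends to a positive constant, and $\beta\hbar\omega_j$ is of order $N^{-1/3}$.

### A positive kernel

For $p\in\mathbb C^3$, define

$$K(p)=\prod_{j=1}^3\frac2\pi\int_0^{\pi/2}\frac{d\theta}{r}\,e^{-(1/r-1)|p_j|^2/2},\qquad r=\max(\cos\theta,\tfrac12).$$

As a mixture of Gaussians, $K$ is positive definite, and $0\le K\le8$. Since $1/r-1\ge\theta^2/4$, we also have $K\le C\prod_j(1+|p_j|)^{-1}$. In particular $K\in L^3(\mathbb C^3)$.

With $|p\rangle$ the coherent states of one atom, let

$$W'=\pi^{-6}\iint K(p-p')\,|p,p'\rangle\langle p,p'|\,d^6p\,d^6p'.$$

In relative coordinates, Gaussian integration gives $W'=\prod_j\frac2\pi\int_0^{\pi/2}r^{\hat n_j}d\theta$, where $\hat n_j$ counts relative quanta along axis $j$. For rationally independent frequencies, $W$ before truncation is diagonal in the $\hat n_j$. Because $c_l=\frac2\pi\int_0^{\pi/2}\cos^{2l}\theta\,d\theta$, we have $W\le W'\le1$ on the retained modes.

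For one-body operators $\Gamma,\Gamma'\ge0$, put

$$(\Gamma',\Gamma)={\rm Tr}\,W'(\Gamma'\otimes\Gamma)=\iint K(p-p')\,\mu_{\Gamma'}(p')\,\mu_\Gamma(p),\qquad\mu_\Gamma=\frac{\langle p|\Gamma|p\rangle}{\pi^3}.$$

This form obeys the Cauchy-Schwarz inequality and is at most ${\rm Tr}\,\Gamma'\,{\rm Tr}\,\Gamma$. It also satisfies

$$(e^{-h},\Gamma)\le CN^{1/2}\,{\rm Tr}\,\Gamma,\qquad(\Gamma',\Gamma)\le C\|\Gamma'\|^{1/3}({\rm Tr}\,\Gamma')^{2/3}\,{\rm Tr}\,\Gamma.\tag{S4}$$

For the first bound, $\mu_{e^{-h}}\le\prod_je^{-b_j|p_j|^2}$ with $b_j=1-e^{-\beta\hbar\omega_j}$. Convolution with $K$ then contributes at most $Cb_j^{-1/2}\le CN^{1/6}$ per axis. The second bound is Hölder's inequality, $K*\mu_{\Gamma'}\le\|K\|_3\|\mu_{\Gamma'}\|_{3/2}$.

### Three constraints

Wick's theorem, $f\le Ce^{-h}$ and (S4) give $\langle Q\rangle_0\le M^2+CN^{3/2}$. The square root is operator monotone, so (S1) gives $\langle\sqrt Q\rangle_0\ge M-2$.

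Let $Z(x)=\det(1-e^{-x})^{-1}$, and let $\mathcal D_t$ be the relative entropy of $\rho_t$ with respect to $e^{-\beta H_0-\alpha\hat N}/Z(h+\alpha)$. Up to the discarded sectors, the two states differ initially only in the ground mode. Hence $\mathcal D_0\le\alpha M+C$. Entropy, atom number and $H$ are conserved, and $\rho_0$ commutes with $H_0$. Therefore

$$\mathcal D_t-\mathcal D_0\le\beta\langle V\rangle_0=\tfrac12\beta g_0\langle Q\rangle_0\le CN^{1/2}.$$

Let $\Delta=O(N^{3/2})$ be the right side of (S3). Using operator monotonicity again, we have for $t\le t_*$

$$\langle\sqrt{Q+\Delta}\rangle_t\ge M-2,\quad\langle Q\rangle_t\le M^2+CN^{3/2},\quad\mathcal D_t\le\alpha M+CN^{1/2}.\tag{S5}$$

The rest of the proof uses only (S5) and conservation of the atom number.

### Sampling a few atoms

As a mathematical device, count the atoms, obtaining $n'\in[N/2,2N]$, and measure $\ell=\lceil\sqrt N\rceil$ of them in the coherent-state basis. Call the full record $y$. Let $\rho_y$ and $\Gamma_y$ be the conditional state and one-body density matrix of the other atoms. Define

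$$\Phi(\Gamma)={\rm Tr}(h+\alpha)\Gamma-S_B(\Gamma)+\ln Z(h+\alpha),$$

where $S_B(\Gamma)={\rm Tr}[(1+\Gamma)\ln(1+\Gamma)-\Gamma\ln\Gamma]$ is the largest entropy of a bosonic state with one-body density matrix $\Gamma$.

The sampled atoms have entropy at most $\ell\ln d$, where $d$ is the number of modes and $\ln d=O(\ln N)$. Removing them lowers the entropy by at most $\ell\ln d$, by subadditivity. Conditioning on their outcomes lowers it on average by at most their mutual information with the rest, which is at most $2\ell\ln d$. Counting costs at most $\ln2N$. Removing atoms does not raise $\beta H_0+\alpha\hat N$, so

$$\mathbb E\,\Phi(\Gamma_y)\le\alpha M+C\sqrt N\ln N.\tag{S6}$$

Next write $K(p-p')=\langle e(p),e(p')\rangle$, with Hilbert-space vectors satisfying $\|e\|^2\le8$. If every atom were measured, the outcomes $p_1,\dots,p_{n'}$ would be exchangeable. Put $\Sigma=\sum_{i>\ell}e(p_i)$. The conditional mean is the best mean-square predictor, so at fixed $n'$

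$$\mathbb E\,{\rm Var}(\Sigma|y)\le\mathbb E\,\Big\|\Sigma-\frac{n'-\ell}\ell\sum_{i\le\ell}e(p_i)\Big\|^2\le\frac{8n'^2}\ell\le CN^{3/2}.$$

Let $Q_{\rm rest}$ be the part of $Q$ involving only unsampled atoms. Then $Q_{\rm rest}\le Q\le Q_{\rm rest}+4\ell N$. Since $W\le W'$,

$$\langle Q_{\rm rest}\rangle_y\le\mathbb E\big[\|\Sigma\|^2\,\big|\,y\big]=A^2+{\rm Var}(\Sigma|y),\qquad A^2=(\Gamma_y,\Gamma_y).$$

Define $X^2=\langle Q_{\rm rest}\rangle_y+4\ell N+\Delta$. We have shown that $A^2\ge X^2-B$, with $B\ge0$ and $\mathbb EB\le CN^{3/2}$.

By Jensen's inequality, operator monotonicity and (S5), $\mathbb EX\ge M-2$ and $\mathbb EX^2\le M^2+CN^{3/2}$. Hence $\mathbb E(X-M)^2\le CN^{3/2}$.

Now define a one-body operator $u$, depending on $y$, by

$${\rm Tr}\,u\Gamma'=\frac{(\Gamma',\Gamma_y)}{\max(A,X,M/2)}.$$

The Cauchy-Schwarz inequality gives $0\le u\le1$, and (S4) gives ${\rm Tr}\,ue^{-h}\le C\sqrt N$. Furthermore,

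$${\rm Tr}\,u\Gamma_y\ge X-\frac{2B}M-\frac{2(X-M)^2}M.$$

Indeed, for $X\ge M/2$ the left side is at least $X-B/X$, and for $X<M/2$ the right side is negative. Averaging,

$$\mathbb E\,{\rm Tr}\,u\Gamma_y\ge M-C\sqrt N.\tag{S7}$$

### The entropy cost of storing interaction energy

Let $\alpha'=\alpha(1-1/N)$. For any $\Gamma'\ge0$, the Gibbs variational principle gives

$$\alpha'\,{\rm Tr}\,u\Gamma'\le\Phi(\Gamma')+\ln\frac{Z(h+\alpha-\alpha'u)}{Z(h+\alpha)}.$$

We expand $\ln Z(x)=\sum_{j\ge1}{\rm Tr}\,e^{-jx}/j$. The Golden-Thompson inequality ${\rm Tr}\,e^{x+x'}\le{\rm Tr}\,e^xe^{x'}$, together with $e^{j\alpha'u}\le1+e^{j\alpha'}u$, bounds the logarithm by

$$\sum_{j\ge1}\frac{e^{-j\alpha/N}}j\,{\rm Tr}\,ue^{-h}\le C\sqrt N\ln N.$$

Thus, whenever ${\rm Tr}\,\Gamma'\le2N$,

$$\alpha\,{\rm Tr}\,u\Gamma'\le\Phi(\Gamma')+C\sqrt N\ln N.\tag{S8}$$

### The ground mode

Split $\Gamma_y=\Gamma_>+\Gamma_<$ according to whether its eigenvalues exceed $\sqrt N$. The rank of $\Gamma_>$ is at most $2\sqrt N$, so $S_B(\Gamma_>)\le C\sqrt N\ln N$. Applying (S8) to $\Gamma_<$ and $u\le1$ to $\Gamma_>$, we obtain

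$$\Phi(\Gamma_y)={\rm Tr}(h+\alpha)\Gamma_>-S_B(\Gamma_>)+\Phi(\Gamma_<)\ge{\rm Tr}\,h\Gamma_>+\alpha\,{\rm Tr}\,u\Gamma_y-C\sqrt N\ln N.$$

With (S6) and (S7), this gives $\mathbb E\,{\rm Tr}\,h\Gamma_>\le C\sqrt N\ln N$. Every excited mode has $h\ge cN^{-1/3}$. On average, $\Gamma_>$ therefore has at most $CN^{5/6}\ln N$ atoms outside the ground mode.

The second bound in (S4) gives ${\rm Tr}\,u\Gamma_<\le CN^{5/6}$. By (S7), $\mathbb E\,{\rm Tr}\,\Gamma_>\ge\mathbb E\,{\rm Tr}\,u\Gamma_>\ge M-CN^{5/6}$. Combining the two estimates,

$$\langle N_0\rangle_t\ge\mathbb E\,\langle0|\Gamma_>|0\rangle\ge M-CN^{5/6}\ln N.\tag{S9}$$

### The thermal cloud

Subadditivity over modes gives $\mathcal D_t\ge\sum_k\Phi_k(\langle N_k\rangle_t)$, where $\Phi_k$ is the one-mode version of $\Phi$. Each $\Phi_k$ has its minimum, zero, at $f_k$, and $\Phi_k''(x)=1/[x(1+x)]$. Also $\Phi_0(x)\ge\alpha x-1-\ln(1+x)$. By (S5),

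$$\alpha\big(\langle N_0\rangle_t-M\big)+\sum_{k\ne0}\Phi_k(\langle N_k\rangle_t)\le C\sqrt N.$$

Together with (S9), this proves the first bound in Eq. (11). It also shows that the sum is at most $CN^{5/6}\ln N$.

For $x\le f_k$ we have $\Phi_k(x)\ge(f_k-x)^2/[2f_k(1+f_k)]$. Since $\sum_kf_k(1+f_k)\le CN$, the Cauchy-Schwarz inequality gives

$$\sum_{k\ne0}\big(f_k-\langle N_k\rangle_t\big)_+\le CN^{11/12}\sqrt{\ln N}.$$

Conservation of the atom number and the first bound in Eq. (11) give $\sum_{k\ne0}(\langle N_k\rangle_t-f_k)=O(N^{5/6}\ln N)$. The second bound in Eq. (11) follows. ∎
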